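# Global Non-Inertial Frames in Minkowski Space-Time for Arbitrary Observers, a Linear Form of the Møller Conditions and the Optimal Size of a Rigid Laboratory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crater and Lusanna built non-inertial frames from point-dependent Lorentz transformations and solved their non-linear admissibility conditions for small boosts. We embed these frames in a larger explicit family, in which the Møller conditions on the 3-spaces become linear inequalities. This gives necessary and sufficient conditions for the original frames at any velocity.

We then determine exactly when the Fermi coordinates on a ball around an accelerated and rotating observer extend to a global frame, and how far away that frame can become inertial. Our family attains both bounds, and no other embedding does better. Every time-like observer with any tetrad, Rindler observers included, is the origin of a global frame which is exactly Fermi near the world-line and exactly inertial at large distances.

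## I. INTRODUCTION

An accelerated observer needs two things from a reference frame. Near the world-line it should describe the observer's laboratory, whose axes and simultaneity are those of the comoving inertial observer, as required by the locality principle [4]. In the large it should provide Cauchy surfaces and time-like coordinate lines, so that the dynamics of isolated systems can be formulated in it.

Fermi coordinates meet the first demand, but they become singular at a finite distance. The radar coordinates of Märzke and Wheeler [5] reach further. Pauri and Vallisneri [6] showed that they give a space-like foliation of the set of events which can exchange signals with the observer. They do not cross horizons, however, and in general they are neither rigid near the observer nor inertial at infinity. See also Refs. [7].

Alba and Lusanna [2] developed a theory of global frames based on the Møller conditions [3], and found differentially rotating frames with Euclidean 3-spaces. Crater and Lusanna [1] added point-dependent boosts and obtained non-Euclidean 3-spaces. They solved the resulting inequalities for small boosts, and for small constant boosts orthogonal to the velocity of the observer. In neither case can the boost follow an observer moving at relativistic speed. Rindler observers were excluded.

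There are also abstract results [8]. In a globally hyperbolic space-time, a single compact acausal space-like hypersurface with boundary lies in a level set of a Cauchy temporal function. This does not prescribe a foliation and its coordinate lines along an infinite world-tube.

The purpose of this paper is to meet both demands with no smallness assumption. After a review in Section II, we introduce in Section III a family of frames in which each 3-space is the radar 3-space of an auxiliary world-line. These world-lines form a map $X(\tau,s)$, and the condition on this map is only that both its partial derivatives be future time-like.

In Section IV we give the exact admissibility conditions for the frames of Ref. [1]. We show that every observer has such a frame, but that it cannot both cross a horizon and contain a rigid laboratory of fixed size.

In Section V we prove the main results: necessary and sufficient conditions for a rigid laboratory to be part of a global frame. Some open problems are listed in Section VI, and three technical steps are in Appendix A.

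## II. GLOBAL FRAMES AND FERMI COORDINATES

### A. Global Frames

We put $c=1$ and use the signature $(+,-,-,-)$. The asymptotic tetrad $e_0,\dots,e_3$ is the Cartesian basis, and a 3-vector $\vec w$ is identified with $(0,\vec w)$. Lorentz matrices are proper and orthochronous. A dot means $\partial_\tau$, and $\|\cdot\|$ is the Euclidean norm.

Let $V$ be the open convex cone of future time-like vectors. A vector $v$ is time-like if and only if $v\cdot k\neq0$ for all future null $k$. It lies in $V$ if and only if all these products are positive.

Consider a smooth embedding $z(\tau,\vec\sigma)$, $(\tau,\vec\sigma)\in\mathbb R^4$, with 3-spaces $\Sigma_\tau$, and write $\vec\sigma=\sigma\hat\sigma$ with $|\hat\sigma|=1$. The Møller conditions [1–3] require a positive lapse $N$, a positive $g_{\tau\tau}=z_\tau^2$, and a positive-definite 3-metric $h_{rs}=-z_r\cdot z_s$. Equivalently,

$$h_{rs}\ \text{is positive definite},\qquad z_\tau\in V. \tag{2.1}$$

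We call $z$ a *global frame* if it satisfies (2.1) and is a bijection onto Minkowski space-time. It is then a diffeomorphism, and $d\tau$ is positive on future causal vectors. Two consequences will be used:

1. Distinct points of one 3-space are space-like separated.
2. The coordinate $\tau$ is bounded on every bounded set of events.

Refs. [1,2] also ask that the frame become inertial at spatial infinity. In Section V we obtain this in the strongest form: $z=\tau e_0+\vec\sigma$ outside a compact part of each 3-space.

### B. Observers and Rigid Laboratories

An *observer* is a smooth world-line $x(\tau)$ together with a smooth Lorentz matrix $E(\tau)$, its tetrad, such that

$$\dot x=\alpha u,\qquad \alpha(\tau)>0,\qquad u=Ee_0,\qquad x^0\to\pm\infty\ \text{ for }\tau\to\pm\infty .$$

The rapidity $\chi\ge0$ is defined by $u^0=\cosh\chi$. The Fermi embedding and its time derivative are

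$$z_F=x(\tau)+E(\tau)\vec\sigma,\qquad \dot z_F=\alpha E\,(1+\vec a\cdot\vec\sigma,\ \vec\omega\times\vec\sigma), \tag{2.2}$$

where $\vec a$ is the proper acceleration and $\vec\omega$ the proper angular velocity of the tetrad. A *rigid laboratory* is a region $\sigma\le\rho$ in which $z=z_F$.

The 3-metric of $z_F$ is Euclidean. Hence (2.1) holds for $\sigma\le\rho$ if and only if $\rho\kappa<1$, where

$$\kappa=\max_{\hat n}\big(|\vec\omega\times\hat n|-\vec a\cdot\hat n\big)=\max_{\hat m}|\hat m\times\vec\omega-\vec a|=\sqrt{\vec a^2+\vec\omega^2+2|\vec a\times\vec\omega|}. \tag{2.3}$$

The second form follows from $|\vec\omega\times\hat n|=\max_{\hat m}\hat n\cdot(\hat m\times\vec\omega)$. The third holds because $\hat m\times\vec\omega$ fills the disk of radius $|\vec\omega|$ orthogonal to $\vec\omega$. Note that $\kappa\ge|\vec a|$, and that

$$\dot x+s\dot u=\alpha E(1,s\vec a)\in V\iff |s|\,|\vec a|<1. \tag{2.4}$$

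To allow for unbounded accelerations we let $\rho$ depend on $\tau$. A *profile* is a smooth positive function which is non-decreasing for $\tau\le0$ and non-increasing for $\tau\ge0$. Constants are profiles.

For every continuous $\delta(\tau)>0$ there is a profile $\eta$ with $\eta+|\dot\eta|<\delta$ (Appendix A1). This is what we mean by a *sufficiently small* profile.

We also fix a smooth non-increasing function $\theta$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$, and put $C_\theta=\max|\theta'|$.

### C. Lorentz Frames

The embeddings of Ref. [1], which we call *Lorentz frames*, are

$$z=x(\tau)+\Lambda(\tau,\sigma)\vec\sigma,\qquad \Lambda\to1\ \text{ for }\sigma\to\infty. \tag{2.5}$$

There $\Lambda$ is a boost of velocity $g(\sigma)\vec\beta(\tau)$ times a rotation with Euler angles $f(\sigma)\alpha_i(\tau)$. We allow any Lorentz matrix $\Lambda(\tau,\sigma)$ which is smooth in $(\tau,\vec\sigma)$.

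## III. A FAMILY OF FRAMES WITH LINEAR MØLLER CONDITIONS

### A. The Embedding

A round 2-sphere in Minkowski space-time is the intersection of two light-cones, so it is determined by their vertices. This description is used in the radar method [5,6] and in the geometry of causal diamonds [9]. We take the vertices as the unknowns.

Let $X(\tau,s)$ be a smooth map from $\mathbb R^2$ to Minkowski space-time, and let $L(\tau,\sigma)$ be a Lorentz matrix, smooth in $(\tau,\vec\sigma)$. Put

$$X_\pm=X(\tau,\pm\sigma),\qquad D=X_+-X_-,\qquad D^2=4r^2,$$

and assume $D\in V$ for $\sigma>0$. This is automatic if $\partial_sX\in V$. The embedding is

$$z=X_-+\lambda k,\qquad k=L(\tau,\sigma)(e_0+\hat\sigma),\qquad \lambda=\frac{2r^2}{D\cdot k}. \tag{3.1}$$

The vectors $\xi=z-X_-$ and $\zeta=X_+-z$ are future null, with $\xi\cdot\zeta=2r^2$. In the rest frame of $D$ they are $r(1,\hat m)$ and $r(1,-\hat m)$. Thus, as $\hat\sigma$ varies, $z$ covers once a sphere $S(\tau,\sigma)$ of radius $r$, and each of $\xi,\zeta$ takes every future null direction.

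Wherever

$$X(\tau,s)=x(\tau)+sL(\tau,|s|)e_0, \tag{3.2}$$

we have $r=\lambda=\sigma$ and $z=x+L\vec\sigma$. So the family contains the Fermi, inertial and Lorentz frames.

We require (3.2) only in a neighborhood of the line $s=0$. Then $z$ is smooth at $\sigma=0$, and (2.1) holds there because $z_\tau=\dot x$ and $z_r=Le_r$.

### B. The Metric and the Positivity Conditions

Let $\Pi$ be the orthogonal projector onto the space-like plane orthogonal to $\xi$ and $\zeta$, and let $|\Pi v|$ be the length in that plane. For every vector $v$,

$$v=\frac{(\zeta\cdot v)\xi+(\xi\cdot v)\zeta}{2r^2}+\Pi v,\qquad v^2=\frac{(\zeta\cdot v)(\xi\cdot v)}{r^2}-|\Pi v|^2. \tag{3.3}$$

As in Ref. [6], we differentiate $\xi^2=\zeta^2=0$. This gives $\xi\cdot dz=\xi\cdot dX_-$ and $\zeta\cdot dz=\zeta\cdot dX_+$. With the notation

$$A_+=\zeta\cdot\dot X_+,\quad A_-=\xi\cdot\dot X_-,\quad B_+=\zeta\cdot\partial_sX(\tau,\sigma),\quad B_-=\xi\cdot\partial_sX(\tau,-\sigma),$$

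we get

$$\zeta\cdot z_\tau=A_+,\qquad \xi\cdot z_\tau=A_-,\qquad \zeta\cdot z_\sigma=B_+,\qquad \xi\cdot z_\sigma=-B_-. \tag{3.4}$$

A variation of $\hat\sigma$ alone gives $dz=d\lambda\,k+\lambda L\,d\hat\sigma$. This vector is orthogonal to $\xi$ and $\zeta$, and its square is $-\lambda^2|d\hat\sigma|^2$. The angular derivatives therefore span the range of $\Pi$.

Finally, with the Lorentz generator $F=\dot LL^{-1}$, Eq. (3.1) gives $\Pi z_\tau=\Pi(\dot X_-+F\xi)$. Eqs. (3.3) and (3.4) now yield

$$\det h=\frac{\lambda^4}{\sigma^4}\frac{B_+B_-}{r^2},\qquad g_{\tau\tau}=\frac{A_+A_-}{r^2}-|\Pi(\dot X_-+F\xi)|^2. \tag{3.5}$$

The angular block of $h$ is positive, so $h$ is positive definite exactly when $B_+B_->0$. For $B_\pm>0$ the unit normal and the lapse are

$$l=\frac{B_+\xi+B_-\zeta}{2r\sqrt{B_+B_-}},\qquad N=\frac{A_+B_-+A_-B_+}{2r\sqrt{B_+B_-}}. \tag{3.6}$$

**Result 1.** *The embedding (3.1) satisfies the Møller conditions if and only if*

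$$\partial_\tau X\in V,\qquad \partial_sX\in V\qquad\text{for all }(\tau,s), \tag{3.7}$$

*and, at all points of each sphere $S(\tau,\sigma)$ with $\sigma>0$,*

$$r\,|\Pi(\dot X_-+F\xi)|<\sqrt{A_+A_-}. \tag{3.8}$$

*If (3.7) holds, the generators $F$ allowed by (3.8) at a given $(\tau,\sigma)$ form a convex set which does not depend on $L$. This set always contains the generator*

$$F_0v=\frac{(\dot X_-\cdot v)\,D-(D\cdot v)\,\dot X_-}{2r^2}. \tag{3.9}$$

*Proof.* Assume (2.1). Then $B_\pm$ never vanish. Since $\xi$ and $\zeta$ take all null directions, $\partial_sX$ is time-like for $s\ne0$. It equals $Le_0\in V$ at $s=0$, so it lies in $V$ everywhere by continuity.

Next, $z_\tau\in V$ gives $A_\pm>0$ in all directions, hence $\partial_\tau X\in V$. The condition $g_{\tau\tau}>0$ is then (3.8).

Conversely, (3.7) gives $A_\pm>0$ and $B_\pm>0$. So $h$ is positive definite, and (3.8) makes $z_\tau$ future time-like.

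The set of pairs $(\xi,\zeta)$ on a sphere is fixed by $X_\pm$, and the left side of (3.8) is convex in $F$. Since $D\cdot\xi=2r^2$, the vector $\dot X_-+F_0\xi$ is a multiple of $D=\xi+\zeta$, and $\Pi$ annihilates it. ∎

Thus (3.8) puts no restriction on the 3-spaces. It is always met by solving the linear equation $\dot L=F_0L$, which reduces to Fermi–Walker transport where $X=x+su$. There is no condition on $\partial_\sigma L$.

What remains is (3.7), that is, the linear inequalities $k\cdot\partial X>0$ for all future null $k$. In particular, convex combinations of solutions of (3.7) are solutions.

### C. Global Properties

The Møller conditions are local, so bijectivity needs a separate argument.

**Result 2.** *Assume (3.7), (3.8) and*

$$\lim_{s\to\pm\infty}X(\tau,s)/s=e_0\ \text{ for each }\tau,\qquad \lim_{\tau\to\pm\infty}X^0(\tau,s)=\pm\infty\ \text{ for each }s. \tag{3.10}$$

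*Then (3.1) is a global frame, and every $\Sigma_\tau$ is a Cauchy surface.*

*Proof.* Fix an event $P$. By the first limit, the time-like curve $s\mapsto X(\tau,s)$ runs from the chronological past of $P$ to its chronological future. It therefore meets the past and future light-cones of $P$ at unique values $s_-\le s_+$.

The inequalities $s<s_\pm$ and $s>s_\pm$ are open conditions on $X(\tau,s)-P$, so $s_\pm$ are continuous in $(\tau,P)$. They decrease strictly with $\tau$, because $\partial_\tau X\in V$.

By the second limit, $s_-\to-\infty$ for $\tau\to+\infty$, and $s_+\to+\infty$ for $\tau\to-\infty$. Hence $s_++s_-$ vanishes for exactly one $\tau$. Since $P\in S(\tau,\sigma)$ means $s_\pm=\pm\sigma$, the event $P$ has exactly one preimage.

Now fix $\tau$ and let $P$ move along an inextendible time-like curve. Both $s_\pm$ increase strictly, and $X^0(\tau,s_-)\le P^0\le X^0(\tau,s_+)$. So $s_++s_-$ runs from $-\infty$ to $+\infty$, and the curve meets $\Sigma_\tau$ exactly once. ∎

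Since $X^0$ increases with $s$, it is enough to check the second limit in (3.10) for large $|s|$.

### D. Explicit Solutions

Let $p(s)$ be smooth and odd, with $p=s$ for $|s|\le\rho$, and take

$$X=x(\tau)+p(s)\,u(\tau)+\big(s-p(s)\big)e_0. \tag{3.11}$$

One finds $(\partial_sX)^2=\cosh^2(\chi/2)-(2p'-1)^2\sinh^2(\chi/2)$. Together with (2.4), this shows that (3.7) is exactly

$$|p(s)|\,|\vec a(\tau)|<1,\qquad |2p'(s)-1|\tanh\frac{\chi(\tau)}2<1. \tag{3.12}$$

If the acceleration and the rapidity are bounded, however large the bounds, there are compactly supported solutions $p$ for every $\rho<1/\sup|\vec a|$. They satisfy (3.10).

For the Rindler observer $x=a^{-1}(\sinh a\tau,\cosh a\tau,0,0)$, take instead $0\le p'\le1$ and $\sup p<1/a$. Again (3.12) and (3.10) hold.

With $p=p(\sigma)$ and $q=\sigma-p$ we have $r^2=p^2+q^2+2pq\cosh a\tau$. The generator $F_0$ is that of boosts along $e_1$, multiplied by $(ap^2+apq\cosh a\tau-q\sinh a\tau)/r^2$. So $L$ is the boost of rapidity

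$$\psi=\operatorname{artanh}\frac{p\sinh a\tau}{q+p\cosh a\tau}-\frac1{ap}\ln\frac r\sigma. \tag{3.13}$$

This is a global frame in closed form which coincides with Rindler coordinates for $\sigma\le\rho$.

## IV. LORENTZ FRAMES AT ARBITRARY VELOCITIES

### A. The Exact Conditions

For the embedding (2.5), put $U=\Lambda e_0$ and $|U'|^2=-(\partial_\sigma U)^2$. Define $v^0,\vec v,\vec b,\vec\Omega$ by

$$\Lambda^{-1}\dot x=(v^0,\vec v),\qquad \Lambda^{-1}\dot\Lambda\,\vec w=(\vec b\cdot\vec w,\ \vec\Omega\times\vec w).$$

Here $\partial_sX=U+\sigma\partial_\sigma U$, and (3.5) becomes $\det h=1-\sigma^2(\partial_\sigma U\cdot\Lambda\hat\sigma)^2$. Also $z_\tau=\dot x+\dot\Lambda\vec\sigma$. Therefore *a Lorentz frame satisfies the Møller conditions if and only if*

$$\sigma|U'|<1,\qquad |\vec v+\sigma\vec\Omega\times\hat n|<v^0+\sigma\vec b\cdot\hat n\quad\text{for all }\hat n. \tag{4.1}$$

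By (2.3), the second condition follows from

$$\sigma\sqrt{\vec b^2+\vec\Omega^2+2|\vec b\times\vec\Omega|}<v^0-|\vec v|,$$

and it is equivalent to this inequality when $\vec v=0$ or $\vec\Omega=0$.

In the parametrization of Ref. [1], $U$ has rapidity $\operatorname{artanh}(g|\vec\beta|)$ along a direction independent of $\sigma$. The first condition becomes

$$\sigma\,|g'(\sigma)|\,|\vec\beta(\tau)|<1-g^2(\sigma)\vec\beta^2(\tau). \tag{4.2}$$

This single inequality replaces the three eigenvalue conditions of Ref. [1], and it does not involve the rotation. If $\Lambda$ is independent of $\tau$, it is the only condition, for any observer. Since $g\to0$ and $|\vec\beta|<1$, Eq. (3.10) holds, so all solutions of (4.1) in this parametrization are global frames.

### B. Scope and Limits of the Lorentz Frames

**Result 3.** *(a) Every observer has a global Lorentz frame which equals $z_F$ in a neighborhood of the world-line.*

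*(b) Suppose the observer has a horizon, that is, $k_0\cdot x(\tau)\le C_0$ for all $\tau$ and some future null $k_0$. If a Lorentz frame satisfies (2.1) and equals $z_F$ for $\sigma\le\rho$, with $\rho>0$ constant, then $k_0\cdot z\le C_0$ everywhere. In particular it is not global.*

*Proof.* Part (a) is proved in Appendix A2.

For (b), note that $|\vec a|<1/\rho$. So $u^0$ grows at most exponentially in proper time, and the future proper time is infinite. The integral of $k_0\cdot u>0$ over it is finite. Hence $k_0\cdot u(\tau_j)\to0$ along some sequence $\tau_j\to+\infty$.

For $\sigma>\rho$, Eq. (3.7) gives $\sigma U-\rho u=X(\tau,\sigma)-X(\tau,\rho)\in V$. If $U\cdot u=\cosh d$ with $d\ge0$, this implies $2\cosh d<\sigma/\rho+\rho/\sigma$, that is, $e^d<\sigma/\rho$. Thus $k_0\cdot U\le(\sigma/\rho)\,k_0\cdot u$. For $\tau_j>\tau$ we obtain

$$k_0\cdot z(\tau,\vec\sigma)\le k_0\cdot X(\tau,\sigma)\le k_0\cdot X(\tau_j,\sigma)\le C_0+\frac{\sigma^2}{\rho}\,k_0\cdot u(\tau_j)\longrightarrow C_0 .$$

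The case $\sigma\le\rho$ follows because $k_0\cdot X$ increases with $s$. ∎

So for an observer with a horizon the neighborhood in (a) must shrink, and a laboratory of fixed size requires going beyond the Lorentz frames.

## V. RIGID LABORATORIES INSIDE GLOBAL FRAMES

In this Section necessity is proved for all global frames, and sufficiency is proved within the family (3.1).

### A. Matching the Angular Coordinates

We first show that it is enough to construct $X$. Let $\rho(\tau)<R(\tau)$, where $\rho$ and $1/R$ are profiles and $\rho\kappa<1$. Suppose that $X$ satisfies (3.7) and that, for some curve $y$,

$$X=x+su\ \text{ near }\{|s|\le\rho(\tau)\},\qquad X=y(\tau)+se_0\ \text{ near }\{|s|\ge R(\tau)\}. \tag{5.1}$$

*Then $L$ can be chosen so that (3.8) holds, with $z=z_F$ for $\sigma\le\rho(\tau)$ and $z=y+\vec\sigma$ for $\sigma\ge R(\tau)$.*

Indeed, near the first set the generator $\dot EE^{-1}$ is allowed, because $z_F$ satisfies (2.1) there. Near the second set the generator $0$ is allowed, because $y+\vec\sigma$ satisfies (2.1). In the open region between the two sets $F_0$ is allowed. By the convexity in Result 1, a partition of unity gives a smooth allowed $F$ which equals $\dot EE^{-1}$ on the first set and $0$ on the second.

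Choose a smooth path $L(0,\sigma)$ equal to $E(0)$ for $\sigma\le\rho(0)$ and to $1$ for $\sigma\ge R(0)$, and solve $\dot L=FL$. If $(\tau,\sigma)$ lies in one of the two sets, so does the whole segment joining it to $(0,\sigma)$. Hence $L=E$ on the first set and $L=1$ on the second, as claimed.

### B. Fixed Inner and Outer Radii

Let $y(\tau)$ be smooth, with $\dot y\in V$ and $y^0\to\pm\infty$ for $\tau\to\pm\infty$. The choice $y=x$ gives the asymptotic form of Ref. [1], and $y=\tau e_0$ gives an inertial exterior.

**Result 4.** *Let $0<\rho<R$ be constants. A global frame with $z=z_F$ for $\sigma\le\rho$ and $z=y+\vec\sigma$ for $\sigma\ge R$ exists if and only if, for all $\tau$ and both signs,*

$$\rho\kappa<1,\qquad Re_0-\rho u\pm(y-x)\in V. \tag{5.2}$$

*It can then be taken of the form (3.1), with Cauchy 3-spaces.*

*Necessity.* The first condition was found in Subsection II B.

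Let $P$ be a point of the laboratory at time $\tau$, and write $P-y=(t,\vec w)$. It is space-like separated from all exterior points of $\Sigma_\tau$, so $|t|<|\vec w-\vec\sigma|$ whenever $\sigma\ge R$. This forces $|t|<R-|\vec w|$, that is, $Re_0\pm(y-P)\in V$.

Let $(T,\vec W)$ be the components of $Re_0\pm(y-x)$ in the tetrad $E$. Taking $P=x+E\vec\sigma$, we get $T>|\vec W\mp\vec\sigma|$ for all $\sigma\le\rho$. Hence $T-\rho>|\vec W|$, which is the second condition.

*Sufficiency.* Let $\bar X$ be the continuous map which equals $x+su$ for $|s|\le\rho$, equals $y+se_0$ for $|s|\ge R$, and is affine in $s$ on the two remaining intervals. Its $s$-derivative takes the values

$$u,\qquad e_0,\qquad \frac{Re_0-\rho u\pm(y-x)}{R-\rho},$$

all of which lie in $V$. Its $\tau$-derivative is a convex combination of $\dot x\pm\rho\dot u$ and $\dot y$, so it lies in $V$ by (2.4).

Appendix A3 rounds the corners and gives a smooth $X$ satisfying (3.7) and (5.1). Eq. (3.10) is evident. Subsection A and Result 2 complete the proof. ∎

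For $y=x$, the conditions (5.2) read

$$\rho\sqrt{\vec a^2+\vec\omega^2+2|\vec a\times\vec\omega|}<1,\qquad R>\rho\,e^{\chi}. \tag{5.3}$$

The threshold for the ratio of the two radii is thus the Doppler factor of the observer. Both bounds can be approached by the same frame.

As a second example, take a circular orbit of radius $r_0$ about the origin, with speed $\beta$, Lorentz factor $\gamma$ and $\tau=x^0$. Given $\rho\kappa<1$, the frame can equal $\tau e_0+\vec\sigma$ for $\sigma\ge R$ precisely when

$$R>\rho\gamma+\sqrt{r_0^2+\rho^2\gamma^2\beta^2}.$$

### C. Arbitrary Observers

When the rapidity is unbounded, (5.2) excludes fixed radii. We now let $R$ depend on $\tau$.

**Result 5.** *Take any observer and any profile $\rho(\tau)$. A global frame with $z=z_F$ for $\sigma\le\rho(\tau)$ exists if and only if*

$$\rho\kappa<1\ \text{ for all }\tau,\qquad x^0\mp\rho u^0\to\pm\infty\ \text{ for }\tau\to\pm\infty. \tag{5.4}$$

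*It can then be taken of the form (3.1), with Cauchy 3-spaces and with $z=\tau e_0+\vec\sigma$ for $\sigma\ge R(\tau)$, where $R$ is a smooth function.*

The second condition is automatic if $\sup\rho|\vec a|<1$. Indeed $|\dot u^0|\le|\vec a|\dot x^0$, so on the relevant half-line the derivative of $x^0\mp\rho u^0$ is at least $(1-\rho|\vec a|)\dot x^0$.

In particular, any profile $\rho<1/(1+2\kappa)$ satisfies (5.4), so *every observer has such a frame*. For a non-rotating Rindler observer every constant $\rho<1/a$ is allowed.

The second condition cannot be dropped. For rectilinear non-rotating motion with $\alpha=\rho=1$ and $\chi=\ln\cosh\tau$, one has $\kappa=|\tanh\tau|<1$. But the derivative of $x^0-u^0$ is $e^{-\chi}+(1-\tanh\tau)\sinh\chi$, which is $O(e^{-\tau})$ for $\tau\to+\infty$.

*Necessity.* The first condition is again that of Subsection II B.

For $\tau>0$, the curve $Z=x-\rho u$ has $\dot Z=\dot x-\rho\dot u-\dot\rho u\in V$. If $Z^0$ does not tend to $+\infty$, then $Z$ stays bounded.

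Write $u=(\cosh\chi,\hat m\sinh\chi)$. The laboratory at time $\tau$ contains the event

$$x-\rho\,(\sinh\chi,\hat m\cosh\chi)=Z+\rho e^{-\chi}(1,-\hat m).$$

Since $\rho\le\rho(0)$, these events would stay bounded as $\tau\to+\infty$. This contradicts property 2 of Subsection II A. The case $\tau\to-\infty$ follows by time reversal.

*Sufficiency.* We construct $X$ in two steps and then check (3.10).

**1. Leaving the laboratory.** Choose a profile $\eta$ so small that $(\rho+2\eta)|\vec a|<1$ and $\eta u^0\le1$. Put

$$\nu(\tau,\sigma)=\theta\Big(\frac{\sigma-\rho(\tau)}{\eta(\tau)}\Big),\qquad p(\tau,\sigma)=\int_0^\sigma\nu(\tau,\sigma')\,d\sigma',\qquad \varepsilon(\tau)=\tfrac12\tanh\tau .$$

Since $\rho$ and $\eta$ are profiles, $\tau\dot\nu\le0$ and $\tau\dot p\le0$. Moreover $0\le p\le\rho+2\eta$. Define

$$Y(\tau,\pm\sigma)=x(\tau)\pm\Big[p(\tau,\sigma)u(\tau)+\big(\sigma-p(0,\sigma)\big)e_0-\int_0^\tau\big(1\pm\varepsilon(t)\big)\dot p(t,\sigma)\,u(t)\,dt\Big]. \tag{5.5}$$

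If $\sigma\le\rho(\tau)+\eta(\tau)$, then $p(t,\sigma)=\sigma$ for all $t$ between $0$ and $\tau$. So $Y=x+su$ in this region. At $s=\pm\sigma$ the derivatives are

$$\partial_\tau Y=\dot x\pm p\dot u-\varepsilon\dot p\,u,\qquad \partial_sY=\nu u+\big(1-\nu(0,\sigma)\big)e_0-\int_0^\tau(1\pm\varepsilon)\dot\nu\,u\,dt. \tag{5.6}$$

The first lies in $V$, by (2.4) and $\varepsilon\dot p\le0$.

The second is a combination of vectors of $V$ with non-negative weights, for either sign of $\tau$. The weights do not all vanish: if $\nu(\tau,\sigma)=0$ and $\nu(0,\sigma)=1$, the integral has total weight at least $1/2$. So $Y$ satisfies (3.7).

**2. Reaching the inertial frame.** For $\sigma\ge\sigma_0=\rho(0)+2\eta(0)$ we have $\nu=0$ at all times. Hence $Y(\tau,\pm\sigma)=y_\pm(\tau)\pm\sigma e_0$ there, with $\dot y_\pm\in V$.

Put $d_\pm=\tau e_0-y_\pm$. Choose a profile $\eta_1<1/\sigma_0$ which tends to zero for $|\tau|\to\infty$ and satisfies

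$$C_\theta\Big(\eta_1(0)\|d_\pm(0)\|+\int_{-\infty}^{\infty}\eta_1\|\dot d_\pm\|\,dt\Big)<\frac12. \tag{5.7}$$

With $\mu(\tau,\sigma)=1-\theta(\sigma\eta_1(\tau))$, define

$$X(\tau,\pm\sigma)=Y(\tau,\pm\sigma)+\mu(0,\sigma)d_\pm(0)+\int_0^\tau\mu(t,\sigma)\dot d_\pm(t)\,dt. \tag{5.8}$$

For $\sigma\le\sigma_0$ this equals $Y$. For $\sigma\ge\sigma_0$ we have

$$\partial_\tau X=(1-\mu)\dot y_\pm+\mu e_0\in V.$$

In the same region, $|\partial_\sigma\mu|\le C_\theta\eta_1$ and (5.7) give $\|\partial_sX-e_0\|<1/2$, so $\partial_sX\in V$.

If $\sigma\ge2/\eta_1(\tau)$, then $\mu(t,\sigma)=1$ for all $t$ between $0$ and $\tau$, and $X=(\tau+s)e_0$. Thus (3.7) and (5.1) hold, with $y=\tau e_0$ and $R=3/\eta_1$.

**3. Covering space-time.** The first limit in (3.10) is now clear. At fixed $\sigma$, the function $\mu(t,\sigma)$ vanishes for large $|t|$, so $X-Y$ is bounded in $\tau$.

For $\tau\ge1$ we have $\varepsilon>1/3$. Both $\dot x^0-p\dot u^0$ and $-\dot p\,u^0$ are non-negative, so (5.6) gives

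$$\partial_\tau Y^0(\tau,-\sigma)\ge\tfrac13\,\partial_\tau(x^0-pu^0).$$

By (5.4), $x^0-pu^0\ge x^0-\rho u^0-2\to+\infty$. Hence $X^0(\tau,\sigma)\ge X^0(\tau,-\sigma)\to+\infty$.

For $\tau\le-1$ the same argument gives $\partial_\tau Y^0(\tau,\sigma)\ge\frac13\partial_\tau(x^0+pu^0)$. Hence $X^0(\tau,\pm\sigma)\to-\infty$ for $\tau\to-\infty$.

So (3.10) holds. Subsection A and Result 2 complete the proof. ∎

## VI. FINAL REMARKS

Describing the coordinate spheres by the vertices of their light-cones turns the Møller conditions on the 3-spaces into the linear conditions (3.7). For the frames of Ref. [1] this replaces perturbative solutions with the exact criterion (4.1).

For rigid laboratories, Results 4 and 5 show that the family (3.1) succeeds whenever any global frame does. The only obstructions are the local bound $\rho\kappa<1$, the accumulation of the laboratory at a finite event and, when the exterior is prescribed, causal contact between the two regions.

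The frames of Result 5 are exactly inertial at large distances, so they meet the asymptotic requirements of parametrized Minkowski theories [1,2]. Rindler observers can therefore be used as origins in that framework. For any two observers, the transformation between two such frames is the identity outside a compact part of each 3-space.

We have not treated the following problems:

A) laboratories which are not balls, or whose radius is not a profile;

B) the slowest possible growth of $R(\tau)$ in Result 5;

C) curved space-times, where light-cones develop caustics.

## APPENDIX A: CALCULATIONS

### 1. Small Profiles

Given a continuous $\delta>0$, put $\eta(\tau)=\sum_{j\ge1}c_j\,\theta(\tau^2/j^2)$. The $j$-th term vanishes for $|\tau|\ge2j$. Choose $c_j>0$ so that this term and its first $j$ derivatives are bounded by

$$2^{-j-2}\min\Big(1,\ \min_{|\tau|\le2j}\delta(\tau)\Big).$$

Then $\eta$ is a profile and $\eta+|\dot\eta|\le\delta/2$.

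### 2. Proof of Result 3(a)

Let $G(w)$, $0\le w\le1$, be a smooth path of Lorentz matrices from $1$ to $E(0)$. Then $H(\tau,w)=E(w\tau)E(0)^{-1}G(w)$ joins $1$ to $E(\tau)$. Let $K(\tau)$ be a continuous positive bound for the Euclidean operator norms of $\partial_\tau H$ and $\partial_wH$.

Fix a unit of length. For a profile $\eta<1/e$, put

$$\Lambda(\tau,\sigma)=H(\tau,w),\qquad w=1-\theta\Big(\frac{\ln\sigma}{\ln\eta(\tau)}\Big).$$

Then $\Lambda=E$ for $\sigma\le\eta^2$ and $\Lambda=1$ for $\sigma\ge\eta$. We have $\sigma|\partial_\sigma w|\le C_\theta/|\ln\eta|$ and $\sigma|\dot w|\le2C_\theta|\dot\eta|$. Hence

$$\sigma|U'|\le\frac{KC_\theta}{|\ln\eta|},\qquad \|z_\tau-\dot x\|\le K\big(\eta+2C_\theta|\dot\eta|\big).$$

For a sufficiently small profile, the first bound is less than 1 and the second is less than the distance of $\dot x$ from the boundary of $V$. So (4.1) holds. Eq. (3.10) holds because $\Lambda=1$ for $\sigma\ge1$. ∎

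### 3. Rounding the Corners in Result 4

The conditions (5.2) are open. So there is a continuous $\delta(\tau)$, with $0<\delta<(R-\rho)/8$, such that they hold for the radii $\rho+2\eta$ and $R-2\eta$ whenever $0\le\eta\le\delta(\tau)$.

Let $\bar X_\eta$ be the piecewise affine map built with these radii. Let $\varphi$ be a smooth even probability density supported in $[-1,1]$, and put

$$X_\eta(\tau,s)=\int\bar X_\eta(\tau,s-\eta t)\,\varphi(t)\,dt.$$

This averaging preserves affine functions. So $X_\eta=x+su$ for $|s|\le\rho+\eta$, and $X_\eta=y+se_0$ for $|s|\ge R-\eta$.

At fixed $\eta\le\delta(\tau)$, the derivative $\partial_sX_\eta$ is an average of vectors of $V$. The derivative $\partial_\tau X_\eta$ lies in the convex hull of $\dot x\pm(\rho+2\delta)\dot u$ and $\dot y$. This hull has a positive distance $\Delta(\tau)$ from the boundary of $V$, and $\Delta$ is continuous.

The map $\bar X_\eta$ is $y+se_0$ plus four terms $c_i\max(s-s_i,0)$, with $c_i$ and $s_i$ smooth in $(\tau,\eta)$ down to $\eta=0$. Averaging replaces each maximum by $\eta\,J((s-s_i)/\eta)$, where $J$ is smooth and $J(t)=\max(t,0)$ for $|t|\ge1$. So $X_\eta$ is smooth in $(\eta,\tau,s)$ for $\eta>0$.

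The functions $J'$ and $J-tJ'$ are bounded, and $X_\eta$ does not depend on $\eta$ for $|s|\ge R$. Therefore $\|\partial_\eta X_\eta\|\le C(\tau)$ for some continuous $C$.

Now take a profile $\eta(\tau)<\delta(\tau)$ with $C|\dot\eta|<\Delta$, and set $X=X_{\eta(\tau)}$. The extra term $\dot\eta\,\partial_\eta X_\eta$ is too small to take $\partial_\tau X$ out of $V$. Hence $X$ satisfies (3.7) and (5.1). ∎
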